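\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\makeatletter
\let\c@equation\c@theorem
\makeatother
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Surj}{Surj}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\ul}{\underline}
\newcommand{\uQ}{\ul{Q}}
\newcommand{\uR}{\ul{R}}
\newcommand{\uT}{\ul{T}}
\newcommand{\uJ}{\ul{J}}
\newcommand{\uK}{\ul{K}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\F}{\mathbb{F}}
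\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title{The minimal ideal for equivariant additive power operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a compact Lie group, $E$ an $H_\infty$-ring $G$-spectrum, and $X$ a $G$-space. We determine the smallest Mackey ideal $\uK$ of $\ul{E}^0(X\times B\Sigma_m)$ modulo which the $m$th power operation is a map of Green functors. When $E$ is an $N_\infty$-ring, $\uK$ is closed under norms and the reduced operation preserves them. For finite $G$, the ideal $\uK$ lies in the transfer ideal $\uJ$ of Bonventre, Guillou, and Stapleton, which was stated to be minimal. The inclusion can be strict for every $m\geq 2$. The quotient $\uJ/\uK$ is killed by $(m!)^2$, and it can have $p$-torsion exactly when $p-1$ divides $m-1$. We prove parallel results for global power functors, and we show that $\uK=\uJ$ for Morava $E$-theory over a large enough residue field.
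\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A sufficiently coherent multiplication on a cohomology theory gives more than a ring structure. If $E$ is an $H_\infty$-ring spectrum, the $m$th power of a class $x\in E^0(X)$ has a natural lift $P_m(x)\in E^0(X\times B\Sigma_m)$. The operation $P_m$ is multiplicative, and it becomes additive modulo the ideal $I_{\Tr}$ of transfers from the subgroups $\Sigma_i\times\Sigma_{m-i}$ with $0<i<m$ \cite[VIII.1.4]{BMMS}. The Adams operations in $K$-theory arise in this way.

An equivariant theory has a second kind of addition, the transfer, and $P_m$ need not respect it even modulo $I_{\Tr}$. For a finite group $G$, Bonventre, Guillou, and Stapleton \cite{BGS} enlarge $I_{\Tr}$ to a Mackey ideal $\uJ$ and prove that $P_m/\uJ$ is a map of Green functors. Their abstract, and the proposition in their introduction, say further that $\uJ$ is the smallest ideal with this property. Their argument, however, kills every class transferred from the complement of the diagonal in $(G/H)^m$, and only some of those classes occur as error terms. We will see that $\uJ$ is not minimal in general. Our purpose is to find the ideal that is, to do so for all compact Lie groups, and to show that it is compatible with norms.

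We consider a map $P=P_m\colon \uQ\to\uT$ between $G$-Green functors in two situations. Here $G$ is a compact Lie group and $S$ runs over its closed subgroups.
\begin{itemize}
\item In the \emph{$H_\infty$ case}, $E$ is an $H_\infty$-ring $G$-spectrum, $X$ is a $G$-space, $\uQ(S)=E^0_S(X)$, and $\uT(S)=E^0_S(X\times B\Sigma_m)$.
\item In the \emph{global case}, $R$ is a global power functor, such as the coefficients of a $G_\infty$-ring spectrum, $\uQ(S)=R(S)$, and $\uT(S)=R(S\times\Sigma_m)$.
\end{itemize}
Let $x$ be a $\uQ$-valued class on a finite $S$-set $A$. Its total power is a class on $A^m$. Restrict this class to the set of surjections $\{1,\dots,m\}\to A$ and transfer it to a point. We call the result $D_A(x)\in\uT(S)$. When $A$ consists of two fixed points, it is $P(x_1+x_2)-P(x_1)-P(x_2)$. The following is Theorem~\ref{thm:main}, combined with Propositions~\ref{prop:Hinf} and~\ref{prop:global}.

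\begin{introthm}
In either case, the smallest Mackey ideal $\uK\subseteq\uT$ for which $P/\uK$ is a map of Green functors is given by
\[
\uK(L)=\operatorname{span}\big\{\Tr_S^L\big(t\cdot D_A(x)\big)\ \big|\ S\leq L,\ t\in\uT(S),\ 2\leq|A|\leq m,\ x\in\uQ(A)\big\}.
\]
\end{introthm}

The generators involve only finite sets of size at most $m$, yet $P/\uK$ commutes with transfers along orbits of any dimension. It is also enough to let $x$ take values in a generating set of $\uQ$. For the global sphere spectrum, $\uK$ is therefore generated by the sets of surjections themselves. For finite $G$, the theorem holds for every Green functor with a total power operation in the sense of \cite[\S3.3]{BGS}.

A remark in the introduction of \cite{BGS} leaves open how the norms of an $N_\infty$-ring interact with these operations. Theorem~\ref{thm:norms} and the same two propositions give an answer.

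\begin{introthm}
Suppose that we are in the global case, or in the $H_\infty$ case with $E$ an algebra over an $N_\infty$-operad. Then $P$ commutes with all admissible norms, and $\uK$ is closed under them. In particular, for finite $G$, the operation $P/\uK$ is a map of (incomplete) Tambara functors.
\end{introthm}

The ideal $\uJ$ extends to compact Lie groups (Definition~\ref{defn:J}) and contains $\uK$, so the theorem of \cite{BGS} that $P/\uJ$ is a map of Green functors follows from ours. We determine exactly the primes at which the two ideals can differ. See Theorem~\ref{thm:compare} and Examples~\ref{ex:Fp}, \ref{ex:Cp}, and~\ref{ex:sphere}.

\begin{introthm}
We have $(m!)^2\uJ\subseteq\uK\subseteq\uJ$. Fix $m\geq2$ and a prime $p$.
\begin{enumerate}
\item In the $H_\infty$ case, $\uJ/\uK$ has $p$-torsion for some $G$, $E$, and $X$ if and only if $p-1$ divides $m-1$.
\item In the global case, $\uJ/\uK$ has $p$-torsion for some $G$ and $R$ if and only if $p<m$.
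\end{enumerate}
The examples may be taken with $G$ trivial or cyclic of order $p$.
\end{introthm}

On the other hand, the minimality statement of \cite{BGS} is correct for Borel equivariant Morava $E$-theory, for all $G$ and $X$, once the residue field contains a root of unity of order at least $m$ (Theorem~\ref{thm:Morava}).

\begin{rem}
The classes $D_A$ are equivariant versions of the cross effects of Eilenberg and Mac~Lane \cite{EM}. Treating norms and powers as polynomial maps is an idea of Tambara \cite{Tam}; see also \cite{StTam,DMP}. The passage to compact Lie groups rests on the sum decomposition of the transfer \cite{Fes,LMS}. Later work on total power operations includes \cite{CDM}, which describes their image for Burnside rings, and \cite{MRS}, which relates them to the operations $P_m/I_{\Tr}$. We do not know the best possible exponent for $\uJ/\uK$.
\end{rem}

\subsection{Conventions}
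\begin{itemize}
\item $G$ is a compact Lie group and subgroups are closed. We use repeatedly that closed subgroups satisfy the descending chain condition.
\item We fix $m\geq2$ and write $\ul m=\{1,\dots,m\}$. The projection $G\times\Sigma_m\to G$ is $\pi$, and we identify $\Sigma_m$ with its kernel.
\item $\ul M(S)$ is the value of a Mackey functor at $G/S$. All $G$-spectra are genuine.
\item An $S$-space is \emph{orbit-finite} if it is a nonempty finite disjoint union of orbits. The stabilizer of a point $y$ is $S_y$, and the setwise stabilizer of a subset $B$ is $S_B$.
\end{itemize}

\subsection{Organization}
Section~\ref{sec:Green} constructs $\uK$ for an abstract total power operation, proves that it is minimal and closed under norms, and checks the axioms in our two cases. Section~\ref{sec:compare} compares $\uK$ with $\uJ$. Section~\ref{sec:examples} treats ordinary cohomology, the sphere, $KU$, and Morava $E$-theory.

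\section{The minimal ideal in a Green functor}\label{sec:Green}

\subsection{Reminder on Green functors for compact Lie groups}

A $G$-Mackey functor is an additive contravariant functor on the stable orbit category \cite[V.9]{LMS}. Its structure maps are generated by restrictions, conjugations, and transfers $\Tr_H^S$, which exist for all closed $H\leq S$. It is a Green functor if its values are commutative rings, restrictions and conjugations are ring maps, and Frobenius reciprocity holds. A Mackey ideal is a sub-Mackey functor whose values are ideals.

Let $Y$ be an $S$-space. A \emph{class} on $Y$ is an element $x$ of the Bredon cohomology group $H^0_S(Y;\ul M)$. It is a conjugation-invariant family of elements $x(y)\in\ul M(S_y)$ such that, for each $H\leq S$, the restriction of $x(y)$ to $H$ depends only on the path component of $y$ in $Y^H$. For orbit-finite $Y$ we also write $\ul M(Y)$ for this group, so that $\ul M(S/H)=\ul M(H)$. If $Y$ is a closed $S$-manifold, put
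\begin{equation}\label{eq:int}
\int_Yx=\sum_C\chi_c(C)\,\Tr_{S_y}^S x(y)\ \in\ul M(S).
\end{equation}
Here $C$ runs over the components of the orbit type strata of $Y/S$, the point $y$ lies over $C$, and $\chi_c$ is the compactly supported Euler characteristic. For orbit-finite $Y$, this is the sum of the transfers from the orbits.

We use two results from \cite[IV.2 and IV.6]{LMS}; see also \cite[\S3.4]{Sch}.
\begin{itemize}
\item \emph{Sum decomposition.} Let $Y\subseteq V$ be a closed submanifold of a representation, with Pontryagin--Thom transfer $t_Y\colon\mathbb S^V\to Y_+\wedge\mathbb S^V$. For an $S$-spectrum $F$ and $x\in F^0_S(Y)$, the class $t_Y^*x\in F^0_S(\ast)$ is given by \eqref{eq:int}.
\item \emph{Double coset formula.} For orbit-finite $Y$ and $S'\leq S$, we have $\Res^S_{S'}\int_Yx=\int_Y\Res^S_{S'}x$, where on the right $Y$ is regarded as an $S'$-manifold.
\end{itemize}

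\subsection{Power operations on Green functors}

Let $\uR$ be a $G\times\Sigma_m$-Green functor. It determines $G$-Green functors $\uQ(S)=\uR(S\times e)$ and $\uT(S)=\uR(S\times\Sigma_m)$.

\begin{defn}\label{defn:total}
A \emph{total power operation} on $\uR$ consists of maps
\[
\bP\colon\uQ(Y)\longrightarrow H^0_{S\times\Sigma_m}(Y^m;\uR),
\]
one for each $S\leq G$ and each orbit-finite $S$-space $Y$, with the following properties. We write $P\colon\uQ(S)\to\uT(S)$ for the map associated to a point.
\begin{enumerate}
\item[(i)] $\bP$ preserves products and $1$.
\item[(ii)] $\bP$ commutes with conjugation, and with pullback along $S'$-maps $Y'\to Y$, for $S'\leq S$ and $Y'$ an orbit-finite $S'$-space.
\item[(iii)] $P\big(\int_Yx\big)=\int_{Y^m}\bP(x)$.
\end{enumerate}
\end{defn}

For finite $G$, a total power operation in the sense of \cite[\S3.3]{BGS} gives one in this sense. Evaluate it on $G\times_SY$ and pull back along $G\times_SY^m\to(G\times_SY)^m$. Property (iii) follows from its compatibility with the transfer along $G\times_SY\to G/S$ and the double coset formula.

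By (i) and (ii), $P$ preserves products, $1$, restrictions, and conjugations. In particular, it can be applied pointwise to a class on any $S$-space.

For a finite $S$-set $A$, let $\Surj(A)\subseteq A^m$ be the $S\times\Sigma_m$-set of surjections $\ul m\to A$.

\begin{defn}
For $x\in\uQ(A)$, put $D_A(x)=\int_{\Surj(A)}\bP(x)\in\uT(S)$.
\end{defn}

Thus $D_A=P$ if $A$ is a point, and $D_A=0$ if $|A|>m$. These classes account for every failure of $P$ to commute with sums and transfers.

\begin{prop}\label{prop:formula}
Let $Y$ be an orbit-finite $S$-space and $x\in\uQ(Y)$. There are finitely many subsets $B\subseteq Y$ with $2\leq|B|\leq m$, and integers $n_B$, such that
\begin{equation}\label{eq:formula}
P\Big(\int_Yx\Big)-\int_YP(x)=\sum_Bn_B\,\Tr_{S_B}^SD_B(x|_B).
\end{equation}
If $Y$ is finite, we may take one $B$ from each $S$-orbit of such subsets, and $n_B=1$.
\end{prop}

\begin{proof}
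Embed $Y$ in a representation of $S$. Orbits of compact linear groups are real algebraic sets, and invariant polynomials realize orbit spaces as semialgebraic sets. Hence all the spaces, strata, and maps below are semialgebraic.

We use integration against the Euler characteristic. The invariant $\chi_c$ extends additively to all semialgebraic sets. If $\phi$ takes finitely many values in an abelian group and has semialgebraic level sets, put $\int\phi\,d\chi=\sum_v\chi_c(\phi^{-1}(v))\,v$. If $g$ is a semialgebraic map with finite fibers, not necessarily continuous, then $\int\phi\,d\chi=\int g_*\phi\,d\chi$, where $g_*\phi$ is obtained by summing over fibers \cite[Chapter~4, \S2]{vdD}.

For $y\in Y^m$ with stabilizer $\Lambda_y\leq S\times\Sigma_m$, set $\phi[y]=\Tr_{\Lambda_y}^{S\times\Sigma_m}\bP(x)(y)$. By (iii) and \eqref{eq:int}, $P(\int_Yx)$ is the integral of $\phi$ over $Y^m/(S\times\Sigma_m)$. Let $U_r$ be the space of $r$-element subsets of $Y$, and let
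\[
g\colon Y^m/(S\times\Sigma_m)\longrightarrow\coprod_{r=1}^mU_r/S
\]
send a tuple to its set of entries. The fiber over $[B]$ is the finite set $\Surj(B)/(S_B\times\Sigma_m)$. For $y\in\Surj(B)$ we have $\Lambda_y\leq S_B\times\Sigma_m$, and $\bP(x)(y)=\bP(x|_B)(y)$ by (ii). Transitivity of transfers gives
\[
(g_*\phi)[B]=\Tr_{S_B}^SD_B(x|_B).
\]
The integral of this function over $U_1/S=Y/S$ is $\int_YP(x)$. Its integrals over the other $U_r/S$ give the right side of \eqref{eq:formula}. If $Y$ is finite, these integrals are sums over finite sets.
\end{proof}

\subsection{The ideal $\uK$}

\begin{defn}
Let $\uK(L)\subseteq\uT(L)$ be the subgroup generated by the elements $\Tr_S^L(t\cdot D_A(x))$, where $S\leq L$, $t\in\uT(S)$, $A$ is a finite $S$-set with $2\leq|A|\leq m$, and $x\in\uQ(A)$.
\end{defn}

A \emph{generating set} for $\uQ$ is a collection of subsets $\cG(H)\subseteq\uQ(H)$, closed under restriction and conjugation, whose transfers span each $\uQ(S)$.

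\begin{theorem}\label{thm:main}
Let $\uR$ have a total power operation.
\begin{enumerate}
\item $\uK$ is a Mackey ideal, and $P/\uK\colon\uQ\to\uT/\uK$ is a map of Green functors.
\item Let $\ul I\subseteq\uT$ be a Mackey ideal such that $P/\ul I$ is additive and commutes with transfers of index at most $m$. Then $\uK\subseteq\ul I$. In particular, $\uK$ is the smallest Mackey ideal with the property in (1).
\item If $\cG$ is a generating set for $\uQ$, then $\uK$ is generated as a Mackey ideal by the $D_A(x)$ for which $2\leq|A|\leq m$ and $x$ takes values in $\cG$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Each $\uK(L)$ is an ideal by Frobenius reciprocity, and $\uK$ is closed under conjugations and transfers. Since $\Res D_A(x)=D_A(\Res x)$, the double coset formula shows that it is closed under restrictions. The right side of \eqref{eq:formula} lies in $\uK(S)$. Taking $Y$ to be two fixed points shows that $P/\uK$ is additive. Taking $Y=S/H$ shows that it commutes with $\Tr_H^S$.

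(2) Let $2\leq|A|\leq m$ and apply \eqref{eq:formula} with $Y=A$. The left side lies in $\ul I$ by hypothesis. The right side is $D_A(x)$ plus transfers of classes $D_B(x|_B)$ with $2\leq|B|<|A|$. Induction on $|A|$, for all $S$ at once, gives $D_A(x)\in\ul I$.

(3) Let $\ul I\subseteq\uK$ be the Mackey ideal generated by the stated classes. Let $Q^+(S)$ be the set of nonempty sums of transfers of elements of $\cG$. By \eqref{eq:formula}, $P/\ul I$ is additive on $Q^+(S)$ and commutes with transfers of elements of $Q^+$. Every element of $\uQ(S)$ is a difference of two elements of $Q^+(S)$. So there is an additive map $\ell\colon\uQ(S)\to(\uT/\ul I)(S)$ that agrees with $P/\ul I$ on $Q^+(S)$, and these maps commute with transfers.

For any $x_0,\dots,x_{m+1}\in\uQ(S)$, property (iii) and inclusion--exclusion give
\[
\sum_{B\subseteq\{1,\dots,m+1\}}(-1)^{|B|}\,P\Big(x_0+\sum_{i\in B}x_i\Big)=0,
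\]
because no $m$-tuple has $m+1$ distinct entries. Hence, for $a,b\in Q^+(S)$, the function $k\mapsto(P/\ul I-\ell)(a+kb)$ on $\Z$ has vanishing $(m+1)$st differences. It is zero for $k\geq0$, so it is zero at $k=-1$. Thus $P/\ul I=\ell$, and (2) gives $\uK\subseteq\ul I$.
\end{proof}

\subsection{Norms}

Fix a set of finite-index inclusions $H\leq L$, called \emph{admissible}. We assume that this set is closed under conjugation, and that $L'\cap H\leq L'$ is admissible whenever $H\leq L$ is admissible and $L'\leq L$.

Suppose that a Green functor $\ul M$ has multiplicative maps $N_H^L\colon\ul M(H)\to\ul M(L)$ for all admissible $H\leq L$, compatible with conjugation. Given an orbit-finite $H$-space $Y$, a class $x\in\ul M(Y)$, and a point $f\in\Map_H(L,Y)$, set
\begin{equation}\label{eq:boldN}
(\bN x)(f)=\prod_{g\in H\backslash L/L_f}N^{L_f}_{L_f\cap g^{-1}Hg}\big(g^*x(f(g))\big),
\end{equation}
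where $g^*$ is conjugation followed by restriction. We say that $\ul M$ \emph{has norms} if $\bN x$ is always a class on $\Map_H(L,Y)$ and the distributive law
\begin{equation}\label{eq:dist}
N_H^L\Big(\int_Yx\Big)=\int_{\Map_H(L,Y)}\bN x
\end{equation}
holds. For finite $G$, this is the case in every incomplete Tambara functor \cite{Tam,BH18}.

\begin{theorem}\label{thm:norms}
Suppose that $\uQ$ and $\uT$ have norms and that $P$ commutes with them. Then $\uK$ is closed under norms, the norms descend to $\uT/\uK$, and $P/\uK$ preserves them.
\end{theorem}

\begin{proof}
By the descending chain condition, we may fix $L$ and assume that norms with target a proper subgroup of $L$ preserve $\uK$. Let $H\leq L$ be admissible. Write $N=N_H^L$, and write $\equiv$ for congruence modulo $\uK(L)$.

Apply \eqref{eq:dist} in $\uT$. If $L_f\neq L$ and some $x(f(g))$ lies in $\uK$, then one factor of \eqref{eq:boldN} lies in $\uK(L_f)$, so the term indexed by $f$ lies in $\uK(L)$. The points with $L_f=L$ are the constant maps to $Y^H$. Taking $Y$ to be two fixed points, we obtain
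\begin{equation}\label{eq:Nsum}
N(a+k)\equiv N(a)+N(k)\qquad\text{for }a\in\uT(H),\ k\in\uK(H).
\end{equation}
Taking $Y=H/H'$ with $H'\neq H$, we obtain $N(\Tr_{H'}^Hk)\equiv0$ for $k\in\uK(H')$. Therefore
\[
K'=\{k\in\uK(H)\mid N(k)\equiv0\}
\]
is an ideal of $\uT(H)$, and it contains the transfers of $\uK(H')$ for all proper subgroups $H'<H$.

Now let $A$ be a finite $H$-set with $2\leq|A|\leq m$, let $x\in\uQ(A)$, and put $d=P(\int_Ax)-\int_AP(x)\in\uK(H)$. The operation $P$ commutes with each ingredient of \eqref{eq:boldN}. Using Theorem~\ref{thm:main}(1) in the middle step, we get
\[
N P\Big(\int_Ax\Big)=P\Big(\int_{\Map_H(L,A)}\bN x\Big)\equiv\int_{\Map_H(L,A)}\bN(Px)=N\Big(\int_AP(x)\Big).
\]
By \eqref{eq:Nsum}, this says that $d\in K'$. By \eqref{eq:formula}, $d-D_A(x)$ is a sum of transfers of elements of $\uK$ from proper subgroups of $H$, and of classes $D_B(x|_B)$ with $B\subsetneq A$ invariant and $|B|\geq2$. Induction on $|A|$ gives $D_A(x)\in K'$. Hence $K'=\uK(H)$.

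Finally, \eqref{eq:Nsum} now reads $N(a+k)\equiv N(a)$, so the norms descend.
\end{proof}

\subsection{Power operations on $G$-spectra}

As in \cite[\S3.4]{BGS}, an $H_\infty$-ring $G$-spectrum has structure maps $E^{\wedge m}_{h\Sigma_m}\to E$ in the $G$-equivariant homotopy category, with $G$ acting trivially on $E\Sigma_m$.

Recall from \cite{BH15} that in an $N_\infty$-operad $\cO$, each $\cO(n)$ is a universal $G\times\Sigma_n$-space for a family of graph subgroups containing $G\times e$. For a finite $L$-set $I$, let $\cO(I)$ be $\cO(|I|)$ with $L$ acting both through $G$ and by permuting $I$. Each fixed point space of $\cO(I)$ is empty or contractible. We call $H\leq L$ admissible if it has finite index and $\cO(L/H)^L$ is nonempty. An $\cO$-algebra is an $H_\infty$-ring by way of a $\Sigma_m$-map $c\colon E\Sigma_m\to\cO(m)^G$.

\begin{prop}\label{prop:Hinf}
Let $E$ be an $H_\infty$-ring $G$-spectrum and $X$ a $G$-space. Then
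\[
\uR(\Lambda)=E^0_G\big(X\times((G\times\Sigma_m)/\Lambda)_{h\Sigma_m}\big)
\]
is a Green functor with a total power operation, and $P$ is the usual operation $P_m$. If $E$ is an $\cO$-algebra, then $\uQ$ and $\uT$ have norms and $P$ commutes with them.
\end{prop}

\begin{proof}
Replacing $E$ by $F(X_+,E)$, we may take $X$ to be a point. We work with orthogonal spectra. Put $\mathcal R=F(E\Sigma_{m+},\pi^*E)$. Since $E\Sigma_m$ is $\Sigma_m$-free, $\mathcal R^0_{G\times\Sigma_m}(Z)\cong E^0_G(Z_{h\Sigma_m})$ \cite[II.8]{LMS}, so $\uR$ is the coefficient Green functor of $\mathcal R$. The structure map of $E$ gives a $G\times\Sigma_m$-map $\mu\colon E^{\wedge m}\to\mathcal R$.

Represent $x\in E^0_S(Y)$ by an $S$-map $Y_+\wedge\mathbb S^V\to E(V)$. Its $m$th smash power represents a class in $(E^{\wedge m})^0_{S\times\Sigma_m}(Y^m)$. Let $\bP(x)$ be the image of this class under $\mu$. It is natural, and it is multiplicative by the $H_\infty$ identities, as in \cite[VIII.1.1]{BMMS}. For (iii), enlarge $V$ until it contains $Y$. The $m$th smash power of $t_Y$ is the transfer $t_{Y^m}$ of $Y^m\subseteq V^m$. So $P(t_Y^*x)=t_{Y^m}^*\bP(x)$, and the sum decomposition turns this into (iii).

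Now let $E$ be an $\cO$-algebra and $H\leq L$ admissible. Put $I=L/H$ and choose $\nu\in\cO(I)^L$. This point gives an $L$-map $E^{\wedge I}\to E$. Applying it to the $I$-indexed smash power of $x\in E^0_H(Y)$ gives a class on $\Map_H(L,Y)$. When $Y$ is a point, this is the norm of \cite{BH15}; it is multiplicative because $\cO(I\sqcup I)^L$ is connected. In general, $\nu$ is joined by a path in $\cO(I)^{L_f}$ to an operadic composite of fixed points, one for each $L_f$-orbit of $I$. So the value of our class at $f$ is \eqref{eq:boldN}. The indexed smash power of $t_Y$ is the transfer of $\Map_H(L,Y)$, and \eqref{eq:dist} follows as before. Thus $\uQ$ has norms. The same argument for the $\cO$-algebra $F(B\Sigma_{m+},E)$ shows that $\uT$ has norms.

Let $x\in\uQ(H)$. Both $P(N_H^Lx)$ and $N_H^L(Px)$ are obtained from the $(I\times\ul m)$-indexed smash power of $x$ by acting along an $L\times\Sigma_m$-map $E\Sigma_m\to\cO(I\times\ul m)$. With $\gamma$ the operad composition, the two maps are
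\[
e\longmapsto\gamma(c(e);\nu,\dots,\nu)\qquad\text{and}\qquad e\longmapsto\gamma(\nu;c(e),\dots,c(e)).
\]
Every cell of $E\Sigma_m$ has isotropy group $L\times e$. The $(L\times e)$-fixed points of the target are nonempty, hence contractible. So the two maps are equivariantly homotopic, and the two classes agree.
\end{proof}

\subsection{Power operations on global functors}

Let $R$ be a global power functor \cite[Definition~5.1.6]{Sch}, with operations $P^n\colon R(S)\to R(S\wr\Sigma_n)$. The coefficients of an ultra-commutative or $G_\infty$-ring spectrum are an example \cite[Theorem~5.1.11 and Remark~5.1.16]{Sch}. If $R$ is defined only on finite groups, take $G$ finite.

\begin{prop}\label{prop:global}
The Green functor $\uR(\Lambda)=R(\Lambda)$ has a total power operation, and $P$ is the restriction of $P^m$ along $S\times\Sigma_m\to S\wr\Sigma_m$. Moreover, $\uQ$ and $\uT$ have norms for all finite-index inclusions, and $P$ commutes with them.
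\end{prop}

\begin{proof}
Let $Y=\coprod_jS/H_j$ and $x=(x_j)$. As an $S\wr\Sigma_m$-space, $Y^m$ is orbit-finite. It has one orbit for each decomposition $m=\sum_jm_j$ with $m_j\geq0$, with stabilizer $\prod_jH_j\wr\Sigma_{m_j}$. Let $\widetilde\bP(x)$ be the class whose value there is the external product of the $P^{m_j}(x_j)$. The multiplicativity, naturality, and restriction axioms for $R$ make $\widetilde\bP$ multiplicative and natural. The additivity and transfer axioms say that
\begin{equation}\label{eq:wreath}
P^m\Big(\int_Yx\Big)=\int_{Y^m}\widetilde\bP(x)\quad\text{in }R(S\wr\Sigma_m).
\end{equation}
Let $\bP$ be the restriction of $\widetilde\bP$ to $S\times\Sigma_m$. The double coset formula gives (iii).

If $[L:H]=n$, the norm $N_H^L$ is the restriction of $P^n$ along the embedding $L\to H\wr\Sigma_n$ given by a choice of coset representatives. Norms are multiplicative, transitive, and compatible with inflation \cite[Remark~5.1.7]{Sch}. For an $H$-space $Y$, the restriction of $Y^n$ to $L$ is $\Map_H(L,Y)$. By the naturality and restriction axioms, $\widetilde\bP(x)$ restricts to $\bN x$. So \eqref{eq:wreath}, for $H$ and $n$, restricts to \eqref{eq:dist}. This applies to both $\uQ$ and $\uT$. Finally, $P=N_{S\times\Sigma_{m-1}}^{S\times\Sigma_m}\circ\pi^*$, and so
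\[
N_{H\times\Sigma_m}^{L\times\Sigma_m}P(x)=N_{H\times\Sigma_{m-1}}^{L\times\Sigma_m}(\pi^*x)=N_{L\times\Sigma_{m-1}}^{L\times\Sigma_m}(\pi^*N_H^Lx)=P(N_H^Lx).\qedhere
\]
\end{proof}

\section{Comparison with the transfer ideal}\label{sec:compare}

\subsection{The ideal $\uJ$}

\begin{defn}\label{defn:J}
Let $\cF$ be the family of subgroups $\Lambda\leq G\times\Sigma_m$ for which $\Lambda\cap\Sigma_m$ is not transitive on $\ul m$. Let $\uJ(L)\subseteq\uT(L)$ be the sum of the images of the transfers from the subgroups $\Lambda\leq L\times\Sigma_m$ that lie in $\cF$.
\end{defn}

For $\Lambda\in\cF$, let $A_\Lambda$ be the set of orbits of $\Lambda\cap\Sigma_m$ on $\ul m$. It is a $\pi(\Lambda)$-set with $2\leq|A_\Lambda|\leq m$. The projection $f_\Lambda\colon\ul m\to A_\Lambda$ is a $\Lambda$-fixed point of $\Surj(A_\Lambda)$.

\begin{lemma}
$\uJ$ is a Mackey ideal containing $\uK$. For finite $G$, it is the ideal defined in \cite[\S3.2]{BGS}.
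\end{lemma}

\begin{proof}
The family $\cF$ is closed under conjugation and passage to subgroups. So $\uJ$ is a Mackey ideal, by Frobenius reciprocity and the double coset formula. The stabilizer of a nonconstant tuple lies in $\cF$, so $\uK\subseteq\uJ$.

At level $L$, the ideal of \cite{BGS} is generated by the transfers from the subgroups $L\times\Sigma_i\times\Sigma_{m-i}$ with $0<i<m$, and from the stabilizers of nonconstant tuples in $(L/H)^m$. All of these subgroups lie in $\cF$. Conversely, let $\Lambda\leq L\times\Sigma_m$ lie in $\cF$. If $A_\Lambda$ is not transitive, then $\Lambda$ is subconjugate to some $L\times\Sigma_i\times\Sigma_{m-i}$. If $A_\Lambda\cong\pi(\Lambda)/H\subseteq L/H$, then $\Lambda$ fixes the nonconstant tuple $f_\Lambda$.
\end{proof}

\subsection{The primes at which the ideals differ}

Write $\bA(U)$ for the Burnside ring of a finite group $U$, and $\mu$ for the M\"obius function of its subgroup lattice. By the formula of Gluck and Yoshida \cite{Glu,Yos}, the element
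\[
\epsilon_U=\sum_{V\leq U}|V|\,\mu(V,U)\,[U/V]
\]
is $|U|$ times the rational idempotent supported at $U$. Thus $\epsilon_U\cdot[Z]=|Z^U|\,\epsilon_U$ for every finite $U$-set $Z$. M\"obius inversion gives $\sum_{U\leq F}\Tr_U^F\epsilon_U=|F|$ in $\bA(F)$ for every finite group $F$.

\begin{theorem}\label{thm:compare}
For every total power operation, $(m!)^2\uJ\subseteq\uK$. Moreover, $\uJ/\uK$ has no $p$-torsion in each of the following situations:
\begin{enumerate}
\item the $H_\infty$ case, when $p-1$ does not divide $m-1$;
\item the global case, when $p\geq m$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Lambda\leq L\times\Sigma_m$ lie in $\cF$, and let $z\in\uR(\Lambda)$. Let $F$ be the image of $\Lambda$ in $\Sigma_m$. For $U\leq F$, let $\Theta_U\leq\Lambda$ be its preimage. Sending $[U/V]$ to $\Tr_{\Theta_V}^{\Theta_U}(1)$ defines ring maps $\bA(U)\to\uR(\Theta_U)$ that commute with transfers. Hence
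\begin{equation}\label{eq:Mobius}
|F|\,z=\sum_{U\leq F}\Tr_{\Theta_U}^\Lambda(\epsilon_U\cdot\Res z).
\end{equation}

Fix $U$, and put $\Theta=\Theta_U$, $S=\pi(\Theta)$, and $A=A_\Theta$. The group $\Theta$ acts on $\ul m$ through $U$, so it acts on $A$ and on $\Surj(A)$ through $U$. Its fixed points in $\Surj(A)$ are the $\Theta$-equivariant surjections $\ul m\to A$. These are constant on the orbits of $\Theta\cap\Sigma_m$, so they correspond to the elements of $\Aut_S(A)$. The restriction of $D_A(1)$ to $\Theta$ is the image of $[\Surj(A)]\in\bA(U)$. Frobenius reciprocity now gives
\begin{equation}\label{eq:Aut}
|\Aut_S(A)|\cdot\Tr_\Theta^{S\times\Sigma_m}(\epsilon_U\cdot\Res z)=D_A(1)\cdot\Tr_\Theta^{S\times\Sigma_m}(\epsilon_U\cdot\Res z)\in\uK(S).
\end{equation}
Both $|F|$ and $|\Aut_S(A)|$ divide $m!$. Transferring \eqref{eq:Mobius} and \eqref{eq:Aut} to $L\times\Sigma_m$ proves the first claim.

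(1) Each $\uT(L)$ is an algebra over the stable cohomotopy ring $\pi^0(B\Sigma_m)$. Since $B\Sigma_m$ is connected, an element of this ring of degree $1$ at the base point is a unit. Choose $k>0$ with $k^m\not\equiv k\pmod p$; a primitive root will do. By (iii), $P(k)-k$ is the image of an element $u\in\pi^0(B\Sigma_m)$ of degree $k^m-k$. Choose integers $a,b$ with $a(k^m-k)+bp=1$. Then $au+bp$ is a unit. Since $P(k)-k\in\uK$, the prime $p$ is invertible in $\uT/\uK$, which therefore has no $p$-torsion.

(2) The case $p>m$ follows from the first claim, so let $m=p$. Suppose first that $\Lambda\cap\Sigma_p$ is trivial, and put $S=\pi(\Lambda)$. Then $\Surj(A_\Lambda)\cong(S\times\Sigma_p)/\Lambda$, so $\Tr_\Lambda^{S\times\Sigma_p}(1)=D_{A_\Lambda}(1)$. Inflation along $S\times\Sigma_p\to S\cong\Lambda$ shows that the restriction $R(S\times\Sigma_p)\to R(\Lambda)$ is surjective. So every transfer from $\Lambda$ is a multiple of $D_{A_\Lambda}(1)$ and lies in $\uK(S)$.

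Suppose next that $\Lambda\cap\Sigma_p$ is nontrivial. It is an intransitive normal subgroup of $F$. A nontrivial normal subgroup of a transitive group of prime degree is transitive, so $F$ is intransitive and $p\nmid|F|$. Consider a term of \eqref{eq:Mobius}. If $\Theta_U\cap\Sigma_p$ is trivial, its transfer lies in $\uK$ by the previous paragraph. Otherwise $|A_{\Theta_U}|<p$, and the integer in \eqref{eq:Aut} is prime to $p$. So every element of $\uJ/\uK$ is killed by an integer prime to $p$.
\end{proof}

In particular, $\uJ=\uK$ in the global case when $m=2$.

\begin{rem}
In the $H_\infty$ case, if $m$ is not a prime power, the coefficients $\binom mi$ with $0<i<m$ have no common factor. Then $\uJ$ contains the image of an element of $\pi^0(B\Sigma_m)$ of degree $1$, so $\uT/\uJ=0$. Example~\ref{ex:Fp} shows that $\uT/\uK$ need not vanish.
\end{rem}

\section{Examples}\label{sec:examples}

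The first three examples show that every prime not excluded by Theorem~\ref{thm:compare} occurs.

\subsection{Ordinary cohomology}

Let $G$ be finite and $\ul C$ a Green functor, and let $E=H\ul C$ be its Eilenberg--Mac~Lane spectrum, which is an $H_\infty$-ring. Take $X$ to be a point. Restriction to a point of $B\Sigma_m$ identifies $\uT$ with $\uQ=\ul C$, and $P(x)=x^m$.

\begin{ex}\label{ex:Fp}
Suppose that $p-1$ divides $m-1$ and that $m$ is not a power of $p$. Take $G=e$ and $\ul C=\F_p$. Then $P$ is the identity, so $\uK=0$. The ideal $\uJ$ contains the coefficients $\binom mi$ with $0<i<m$, and one of them is prime to $p$. So $\uJ/\uK=\F_p$.
\end{ex}

\begin{ex}\label{ex:Cp}
Let $m=p^k$ and $G=C_p$. Define $\ul C$ by
\[
\ul C(e)=\F_p[z]/(z^2),\qquad\ul C(G)=\F_p[w]/(w^2),\qquad\Res(a+bw)=a,\qquad\Tr(a+bz)=bw,
\]
with trivial Weyl group action. We have $\Res\Tr=0=p$, and Frobenius reciprocity is immediate, so $\ul C$ is a Green functor. The operation $P$ sends $a+bz$ and $a+bw$ to $a$. It is additive, and $P\Tr=0=\Tr P$. Hence $\uK=0$.

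Let $Z$ be the $G\times\Sigma_m$-set of maps $\ul m\to G$ all of whose fibers have $p^{k-1}$ elements. Its stabilizers lie in $\cF$. The group $G$ acts freely on $Z$ and on $Z_{h\Sigma_m}$, so the invariant element $z$ defines a class in $H^0_G(Z_{h\Sigma_m};\ul C)$. Computing in the fiber over a point of $B\Sigma_m$, we find that its transfer is $(|Z|/p)\,w$. The integer $|Z|=(p^k)!/(p^{k-1}!)^p$ is divisible by $p$ exactly once. Thus $w\in\uJ(G)$, and $\uJ/\uK$ has $p$-torsion.

Since $I_{\Tr}=0$ here, this example also shows that the equality $\uJ=I_{\Tr}$ asserted for ordinary cohomology in \cite[\S4.1]{BGS} can fail.
\end{ex}

\subsection{The sphere spectrum and global $KU$}

For the global sphere spectrum, $\uQ$ is the Burnside functor, and the units $1$ form a generating set. By Theorem~\ref{thm:main}(3), for every compact Lie group, $\uK$ is the Mackey ideal generated by the finite $S\times\Sigma_m$-sets $\Surj(A)$ with $2\leq|A|\leq m$.

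\begin{ex}\label{ex:sphere}
Let $G=e$, let $p<m$, and put $\Lambda=\Sigma_{m-p+1}\leq\Sigma_m$. This subgroup has $p$ orbits on $\ul m$, so it lies in $\cF$. Counting $\Lambda$-fixed points gives a ring map $\phi\colon\bA(\Sigma_m)\to\F_p$. The fixed points of $\Surj(A)$ are the surjections from a $p$-element set to $A$. If $|A|\geq2$, then $C_p$ acts freely on them, so $\phi$ kills $\uK$. On the other hand, $\phi[\Sigma_m/\Lambda]=(p-1)!$ is nonzero. Hence $\uJ/\uK$ maps onto $\F_p$, and being a torsion group, it has $p$-torsion.

For instance, when $m=3$,
\[
\uJ=\Z\{[\Sigma_3/e],\,[\Sigma_3/C_2]\}\qquad\text{and}\qquad\uK=\Z\{[\Sigma_3/e],\,2[\Sigma_3/C_2]\}.
\]
The same argument applies to global $KU$, with $\phi$ given by evaluating characters at an $(m-p+1)$-cycle.
\end{ex}

\subsection{Morava $E$-theory}

Let $E$ be the Morava $E$-theory of a formal group of finite height over a perfect field $\kappa$ of characteristic $p$. We regard it as a Borel $G$-spectrum, so that $\uR(\Lambda)=E^0(X_{h\Lambda})$, with $\Lambda$ acting on $X$ through $\pi$. Since $E$ is an $E_\infty$-ring, $\uR$ has norms for all finite-index inclusions, namely the multiplicative transfers of finite covers. If $f\in A^m$ has stabilizer $\Lambda$, then
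\begin{equation}\label{eq:Borel}
\bP(x)(f)=\prod_{i\in\ul m/\Lambda}N_{\Lambda_i}^\Lambda\big(\pi^*x(f(i))\big).
\end{equation}

We use two known results. First, $E^*(B\Sigma_q)$ is finite free and concentrated in even degrees \cite{Str}. Second, put $\overline E_q=E^0(B\Sigma_q)/I_{\Tr}$. For $q=p^k$, this local ring classifies deformations of the $k$th power of the Frobenius isogeny. The algebra structure $s\colon E^0\to\overline E_q$ classifies the source, and $t=P_q/I_{\Tr}$ classifies the target. This is due to Strickland and to Ando, Hopkins, and Strickland \cite{Str,AHS}; see \cite{Rez} for an account. The next lemma is a consequence of the rigidity of isogenies.

\begin{lemma}\label{lem:span}
For every $q\geq1$, the $E^0$-module $\overline E_q$ is spanned by the classes $P_q(x)$ with $x\in E^0$.
\end{lemma}

\begin{proof}
If $q$ is not a power of $p$, some $\binom qi$ with $0<i<q$ is a unit, and $\overline E_q=0$. Otherwise, let $\mathfrak m$ be the maximal ideal of $E^0$. A homomorphism of formal groups of finite height over $\kappa[\varepsilon]/(\varepsilon^2)$ is determined by its reduction. So a first-order deformation of a power of Frobenius with trivial source and target is trivial. The finite local $\kappa$-algebra $\overline E_q/(s(\mathfrak m),t(\mathfrak m))$ therefore has zero tangent space and equals $\kappa$. Hence $\overline E_q/(s(\mathfrak m))$ is generated as a $\kappa$-algebra by $t(\mathfrak m)$. Since $t(E^0)$ is a subring, Nakayama's lemma finishes the proof.
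\end{proof}

\begin{theorem}\label{thm:Morava}
If $\kappa$ contains a root of unity of order $r\geq m$, then $\uK=\uJ$ for every $G$ and $X$.
\end{theorem}

\begin{proof}
Call $\Lambda\in\cF$ \emph{good} if the transfer from $\Lambda$ to $\pi(\Lambda)\times\Sigma_m$ lands in $\uK$. We must show that every $\Lambda$ is good. If not, choose a counterexample with $S=\pi(\Lambda)$ minimal and, subject to this, with $A=A_\Lambda$ as large as possible. We may enlarge $\Lambda$ to the full stabilizer of $f=f_\Lambda$ in $S\times\Sigma_m$, since this changes neither $S$ nor $A$. Then
\[
\Lambda\cong\Big(\prod_{a\in A}\Sigma_{q_a}\Big)\rtimes S,\qquad\text{where }q_a=|f^{-1}(a)|.
\]
Let $I\subseteq\uR(\Lambda)$ be the ideal of transfers from those $\Theta\leq\Lambda$ for which $\pi(\Theta)\neq S$ or $|A_\Theta|>|A|$. These subgroups are good, so $I$ transfers into $\uK(S)$. We show that each $\bP(x)(f)$ with $x\in\uQ(A)$ transfers into $\uK(S)$, and that these classes span $\uR(\Lambda)/I$ over $\uQ(S)$. By Frobenius reciprocity, it follows that $\Lambda$ is good, a contradiction.

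\emph{The transfers of total powers.} Lift the $r$th roots of unity to a subgroup $\mu_r\subseteq(E^0)^\times$; note that $r$ is invertible in $E^0$. The norm of $\zeta\in\mu_r$ along an inclusion of index $n$ is $\zeta^n$. Indeed, the ratio $u$ of these two classes lies in the cohomology of a connected classifying space, satisfies $u^r=1$, and is $1$ at the base point. So $1+u+\dots+u^{r-1}$ is a unit, and $u=1$. For an $S$-invariant function $\zeta\colon A\to\mu_r$ and $f'\in A^m$, formula \eqref{eq:Borel} therefore gives
\[
\bP(\zeta x)(f')=\prod_{i\in\ul m}\zeta(f'(i))\cdot\bP(x)(f').
\]
Average the elements $\prod_i\zeta(f(i))^{-1}\cdot D_A(\zeta x)\in\uK(S)$ over all such $\zeta$. Since $r\geq m$, the result is the integral of $\bP(x)$ over those surjections $f'$ that satisfy $|f'^{-1}(o)|=|f^{-1}(o)|$ for every $S$-orbit $o\subseteq A$. Among these, the surjections whose fiber sizes are $S$-invariant form the orbit of $f$. Every other one has a stabilizer that projects to a proper subgroup of $S$, and so is good. Thus $\Tr_\Lambda^{S\times\Sigma_m}\bP(x)(f)\in\uK(S)$.

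\emph{The spanning statement.} Fix a basis $\mathcal B_q$ of each $E^0(B\Sigma_q)$, and consider the finite $S$-set $\mathcal B=\prod_{a\in A}\mathcal B_{q_a}$. For $\beta\in\mathcal B$, let $\Lambda_\beta\leq\Lambda$ be the preimage of $S_\beta$. The stabilizer $\Lambda_{\beta,a}$ of $a$ acts on $f^{-1}(a)$, so we can pull $\beta_a$ back to it. Put
\[
\nu_\beta=\prod_{a\in A/S_\beta}N_{\Lambda_{\beta,a}}^{\Lambda_\beta}(\beta_a)\in E^0(B\Lambda_\beta).
\]
The maps $y\mapsto\Tr_{\Lambda_\beta}^\Lambda(y\,\nu_\beta)$ assemble into a map
\[
\bigoplus_{\beta\in\mathcal B/S}E^*(X_{hS_\beta})\longrightarrow E^*(X_{h\Lambda})
\]
of Borel cohomology theories in the $S$-space $X$. For $X=S$, it is the K\"unneth isomorphism for $\prod_aB\Sigma_{q_a}$. Hence it is an isomorphism for all $X$. The summands with $S_\beta\neq S$ map into $I$.

Choose a point $a$ in each $S$-orbit of $A$. Let $N_a\colon E^0(B\Sigma_{q_a})\to\uR(\Lambda)$ be pullback to the stabilizer $\Lambda_a$ followed by the norm to $\Lambda$. We have shown that $\uR(\Lambda)/I$ is spanned over $\uQ(S)$ by products $\prod_aN_a(b_a)$. Now apply the distributive law. The cross terms in the norm of a sum are transfers from subgroups with $\pi(\Theta)\neq S$. The norm of a transfer from $\Sigma_i\times\Sigma_{q_a-i}$, with $0<i<q_a$, is a sum of transfers from subgroups with $|A_\Theta|>|A|$. So $N_a$ induces a ring map $\overline E_{q_a}\to\uR(\Lambda)/I$. It sends $E^0$ into the image of $\uQ(S)$, because $\Lambda/\Lambda_a=S/S_a$.

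By Lemma~\ref{lem:span}, we may therefore take $b_a=P_{q_a}(x_a)$ with $x_a\in E^0$. Transitivity of norms and \eqref{eq:Borel} identify $\prod_aN_a(P_{q_a}x_a)$ with $\bP(x)(f)$, where $x$ takes the value $x_a$ on the orbit of $a$. This proves the spanning statement.
\end{proof}

\end{document}
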